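# The Ising spin glass on the diamond lattice in dimension four; universality

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations in dimension four have suggested that the critical parameters of Ising spin glasses depend on the interaction distribution. We examine this question on the four-dimensional diamond lattice, where the Migdal–Kadanoff recursion is exact, and prove the opposite. Among symmetric distributions with a finite moment of some positive order, the recursion has exactly one nontrivial fixed point. It is hyperbolic, has one relevant direction, and attracts every critical trajectory. The critical overlap distribution, the Binder cumulant, the related dimensionless parameters and the exponent $\eta$ are therefore identical for bimodal, Gaussian, Laplacian and all other such interactions. The thermodynamic derivative at criticality grows with one universal exponent $1/\nu$ unless it tends to zero, which it cannot do for unimodal interactions.

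## 1. Introduction

Renormalization explains universality by the convergence of different microscopic models to one fixed point. In an Ising spin glass (ISG) the renormalized object is an entire probability distribution, and nothing general prevents several critical fixed points from coexisting.

Lundow and Campbell [1, 2] concluded from simulations on the four-dimensional hypercubic lattice that the bimodal ISG has different critical parameters from the Gaussian and Laplacian ISGs. Other simulations [3] and series expansions [4] support universality. For the Sherrington–Kirkpatrick model, the critical overlap law has recently been identified and transferred from Gaussian to bounded interactions [5].

The question also arises on diamond lattices, which realize the recursion studied by Southern and Young [6]. Nogueira *et al.* first measured distribution-dependent exponents there, and later gave numerical evidence for a single saddle point [7]. The rigorous work on critical fixed points by Collet and Eckmann [8] and Kamphorst [9] is perturbative and requires a sufficiently large dimension. Pei [10] proved low-temperature order in small dimensions for interactions with a bounded density, but did not treat the critical point.

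Here we prove uniqueness, hyperbolicity and universality in dimension four. Atoms and heavy tails are allowed. Moment inequalities first confine every fixed point to a small region, and a spectral estimate shows that this region holds only one. Convergence follows from a Bethe-type potential of the kind used for density evolution in coding theory [11]. The decimal constants are values of explicit elementary functions, rounded in the safe direction.

The results concern the diamond lattice. They do not settle the hypercubic case.

## 2. Ising spin glasses on the diamond lattice

The graph $G_0$ is one edge joining two poles. The graph $G_{N+1}$ has eight parallel branches between its poles, each made of two copies of $G_N$ in series. Thus $G_N$ has length $L=2^N$ and $L^4$ edges. Its vertex set is $V_N$.

The Hamiltonian is $-\sum_{ij}J_{ij}\sigma_i\sigma_j$, with all spins free. The interactions are independent copies of a symmetric variable $J$ with $E|J|^\epsilon<\infty$ for some $\epsilon>0$. We write $\langle\cdot\rangle$ for the thermal average and $E$ for the disorder average.

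Summing over the interior spins gives an effective coupling $K_N$ between the poles. Its law satisfies $\mu_{N+1}=R\mu_N$, with $K_0=\beta J$. Here $R\mu$ is the law of a sum of eight independent copies of
$$Y=K\star\tilde K:=\operatorname{artanh}(\tanh K\tanh\tilde K),$$
where $K,\tilde K$ are independent with law $\mu$. The map $R$ is weakly continuous. All coupling laws below are symmetric.

## 3. Finite size scaling

Let $q=|V_N|^{-1}\sum_i\sigma_i\sigma_i'$ be the overlap of two replicas, and let $\chi_N=|V_N|E\langle q^2\rangle$. The parameters $W_q$, $h$ and the Binder cumulant $g$ of [1] are functions of
$$E\langle|q|^p\rangle/(E\langle q^2\rangle)^{p/2}$$
for $p=1,3,4$ respectively. We also use the mean squared correlation of the poles,
$$a_N(\beta)=E\tanh^2K_N .$$

**Theorem.** There are a law $\mu_*$, numbers $\lambda>1$ and $\Lambda\ge8$, and a random probability measure $\mathcal P$, none depending on $J$, with the following properties.

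1. For each $\beta>0$, exactly one of the following holds:
   - $a_N\to0$;
   - the flow goes to strong coupling, meaning $\liminf_N P(|K_N|\ge1.001^N)\ge0.1$;
   - $\mu_N\to\mu_*$ weakly. We then call $\beta$ *critical*.

   A critical $\beta$ exists whenever $P(J\ne0)>0.18$.
2. Apart from the point mass at zero, $\mu_*$ is the only fixed point with a finite moment of positive order. The linearization at $\mu_*$, on the space $\mathcal H$ of Section 4, has the simple eigenvalue $\lambda$. The rest of its spectrum lies strictly inside the unit disc.
3. At every critical $\beta$, the Gibbs law of $q/(E\langle q^2\rangle)^{1/2}$ converges in distribution to $\mathcal P$, with convergence of all moments. Moreover
$$\chi_{N+1}/\chi_N\to\Lambda^2/16=:2^{2-\eta}.$$
4. Suppose $E|J|<\infty$. At every critical $\beta$, either $\partial_\beta a_N\to0$ or
$$\partial_\beta a_{N+1}/\partial_\beta a_N\to\lambda=:2^{1/\nu}.$$
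If $J$ is unimodal, the second alternative holds.

## 4. Scaling variables

For a symmetric variable $X$, put $z=\tanh^2X$ and
$$m_k=Ez^k,\qquad d_k=m_k-m_{k+1},\qquad a=m_1,\qquad b=m_2.$$
A prime on these quantities refers to $R\mu$. The series step squares each $m_k$. The parallel step sends the characteristic function $v$ of $Y$ to $v^8$.

An isometry links these two descriptions. Let $\mathcal H$ be the space of sequences with $\|f\|^2=\sum_{k\ge1}f_k^2/k<\infty$, and put
$$d\omega=\frac{2\,d\xi}{\xi\sinh(\pi\xi/2)},\qquad \xi>0 .$$
The Fourier transform of $\operatorname{sech}^2$ gives $\int(1-\cos\xi x)\,d\omega=2\log\cosh x$. Hence
$$\int(1-\cos\xi x)(1-\cos\xi y)\,d\omega=\sum_{k\ge1}\frac{(\tanh x\tanh y)^{2k}}k. \tag{1}$$
The geometric sequences span a dense subspace of $\mathcal H$. The functions $1-\cos\xi x$ span a dense subspace of $L^2(\omega)$, as one sees by differentiating an orthogonality relation twice in $x$. So (1) identifies $\mathcal H$ with $L^2(\omega)$, and identifies $m=(m_k)$ with $1-\hat\mu$ whenever $m\in\mathcal H$.

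The first two unit coordinate vectors correspond to $e_1=\xi^2/2$ and $e_2=\sqrt2\,\xi^2(8-\xi^2)/24$. Let $\pi_k=e_k^2\,\omega$, a probability measure. Differentiating the formula for $\log\cosh x$ gives
$$\int(1-\hat\mu)\,d\pi_1=4a-3b, \tag{2}$$
$$I:=\int(1-\hat\mu)\,d\pi_2=a+15d_1-45d_2+35d_3. \tag{3}$$

## 5. Adding two couplings

The parallel step consists of three doublings. A superscript $+$ refers to the sum of two independent copies of $X$. Put $\kappa(s)=\sum_{j=1}^4(1+s)^{-j}$.

**Lemma 1.** We have $d_0^+\ge d_0^2$ and
$$a^+\ge A(a,b):=2a-\frac{a^3(4a+2b)}{(a+b)^2}, \tag{4}$$
$$b^+\ge B(a,b):=2b+4a^2-14.2\,ab, \tag{5}$$
$$d_1^+\ge2d_0d_1-2d_1^2\,\kappa(d_2/d_1), \tag{6}$$
$$d_2^+\ge2d_0d_2+4d_1^2-22.2\,d_1d_2. \tag{7}$$

*Proof.* Let $z,\tilde z$ belong to the two copies. Put $u=z+\tilde z$, $p=z\tilde z$ and $r=\sqrt p$. With a fair random sign,
$$z^+=\frac{u\pm2r}{(1\pm r)^2},\qquad 1-z^+=\frac{(1-z)(1-\tilde z)}{(1\pm r)^2}.$$
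Averaging gives $d_0^+=\sum_{k\ge0}(2k+1)d_k^2\ge d_0^2$.

The function $f(z)=\frac z{1+z}\sqrt{5-3z^2}$ is concave, being the product of an increasing and a decreasing nonnegative concave function. Minkowski's and Jensen's inequalities give
$$\Big(\sum_{k\ge2}(2k+1)d_k^2\Big)^{1/2}\le E[zf(z)]\le af(b/a).$$
Substituting into the formula for $d_0^+$ gives (4).

For (6), the sign average of $(1\pm r)^{-4}$ is at least $1+10p$. So that of $(u\pm2r)(1\pm r)^{-4}$ is at least
$$(u-2r)(1+10p)+\frac{2r}{(1+r)^4}=u-8p+p\,[10(u-2r)+2re(r)],$$
where $e(r)=(4-\kappa(r))/r=\sum_{j=1}^4(5-j)(1+r)^{-j}$. The convex function $e$ lies above its tangent $\alpha-\alpha'r$ at $r=d_2/d_1$, and $\alpha\le e(0)=10$. The square bracket is therefore at least $\alpha u-2\alpha'p$. Multiplying by $(1-z)(1-\tilde z)$ and averaging gives (6).

For (5) and (7), let $(j,c)=(4,7.1)$ or $(6,11.1)$, and write $(1\pm r)^{-j}=U\mp rV$. It suffices to show that the sign average of $(u\pm2r)^2(1\pm r)^{-j}$ is at least $u^2+2p-cpu$. The difference is
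$$(U-1)u^2-p(4V-c)u+p(4U-2).$$
Since $U^2-pV^2=(1-p)^{-j}$, its discriminant is nonpositive provided
$$16-24\sum_i\binom j{2i}p^i+8cp\sum_i\binom j{2i+1}p^i+(8-c^2p)(1-p)^j\ge0 .$$
Bound the last term below by $8-8jp-c^2p$. The resulting polynomial has constant term zero, linear coefficient $0.79$ or $1.59$ respectively, and positive higher coefficients. ∎

The function $A$ increases with $b$, increases with $a$ for $a\le1/4$, and is concave in $a$ for $a\ge b$. The function $B$ increases with $b$ for $a\le0.14$, and with $a$ for $a\ge2b$. Since $a^+\le2a$, lower bounds can be propagated through three doublings whenever initially $a\le0.0324$. We need two cases.

**Table I.** Lower bounds on $(a,b)$.

| Start | One doubling | Two doublings | Final $a$ |
|---|---|---|---|
| $(0.18^2,\ 0.00104)$ | $(0.06079,\ 0.00580)$ | $(0.10867,\ 0.02137)$ | $0.18110$ |
| $(0.163^2,\ 0.005274)$ | $(0.05097,\ 0.01138)$ | $(0.09422,\ 0.02491)$ | $0.16329$ |

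## 6. The critical region

**Lemma 2.** If $a<0.132$, then $a\to0$ along the flow. If $a\ge0.18$, the flow goes to strong coupling. If $0.132\le a\le0.18$, then $d_1'\ge\min(1.2d_1,0.02)$.

*Proof.* Lemma 1 gives $a'\le1-(1-a^2)^8$. For $a<0.132$ this is at most $(8a-28a^3+56a^5)a\le0.994a$.

For the second claim, note that
$$|(tx)\star(ty)|\ge t\,|x\star y|\qquad(t\ge1). \tag{8}$$
Indeed, $2(x\star y)=\log\cosh(x+y)-\log\cosh(x-y)$, and $x\tanh x-\log\cosh x$ increases with $|x|$.

Suppose $a(K/t)\ge0.18$ with $t\ge1$. By (8), $a(Y/t_1)=0.18^2$ for some $t_1\ge t$. Since $b\ge a^2$, Table I gives $a(K'/t_1)\ge0.1811$, where $K'$ has law $R\mu$. Concavity of $\tanh$ then gives $a(K'/(1.002t))\ge0.18$. Iterating, after $N$ steps $P(|K_N|\ge1.002^N/4)\ge0.18-1/16$.

For the last claim, let $\delta=(1-a^2)^j$ for a sum of $j=1,2,4$ copies of $Y$. For such a sum, $d_0\ge\delta$ and $d_1/\delta\le(1-\delta)/\delta<0.141$. By (6), a lower bound $\theta\le0.1$ on $d_1/\delta$ becomes $2\theta(1-4\theta)$ after a doubling. Starting from
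$$\theta=\min\{d_1(a+b)/(1-a^2),\,0.004\},$$
we obtain $d_1'\ge8\theta(1-28\theta)(1-a^2)^8$. If $\theta=0.004$, this exceeds $0.02$. Otherwise $d_1<0.031$ and $a+b>0.23$, and it is at least $1.2d_1$. ∎

Call a law *admissible* if
$$\hat\mu\ge0,\qquad0.132\le a\le0.18,\qquad d_1\ge0.02 .$$
Admissible laws form a convex, weakly closed set. Put $\ell(a)=0.031875+a/4$.

**Lemma 3.** If $\mu$ is admissible and $|m_k'-m_k|\le10^{-6}$ for $k\le3$, then $b\le\ell(a)$.

*Proof.* Suppose $b>\ell(a)$.

*Case $a\ge0.163$.* The three $b$-entries in the second row of Table I are valid lower bounds. Hence $a'\ge\Psi(a^2)$, where
$$\Psi(y)=A(A(A(y,0.005274),0.01138),0.02491).$$
This function is concave. By Table I it exceeds $0.163+(y-0.163^2)/0.326$ by more than $0.0002$ at both ends of $[0.163^2,0.18^2]$. That line is tangent to $\sqrt y$, so $a'>a+0.0002$, a contradiction.

*Case $a<0.163$.* Now $d_1<0.0904$ and $(1-a^2)^8>0.806$. For the sums of $1,2,4$ copies of $Y$, with $\delta$ as above, we claim that their $d_1$ is at most $0.09\delta$.

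For one or two copies this follows from $d_1\le1-\delta$. For four copies the same bound gives $d_1/\delta<1/8$. A value above $0.09$ would then give $d_1'>0.806\cdot0.18\cdot0.64>0.092$ by (6), which is impossible.

Define
$$T(\theta,\phi)=\big(2\theta-2\theta^2\kappa(\phi/\theta),\ \ 2\phi+4\theta^2-22.2\,\theta\phi\big).$$
For $\theta\le0.09$, both components increase with $\phi$. If also $\phi\le\theta/3$, both increase with $\theta$. Thus a doubling turns the bound $(d_0,d_1,d_2)\ge\delta(1,\theta,\phi)$, with $\phi\le\theta/3$, into the bound $\delta^2(1,T(\theta,\phi))$.

Since $s\kappa(s)$ increases, we also have
$$T(t\theta,t^2\phi)\ge\big(tT_1(\theta,\phi),\ t^2T_2(\theta,\phi)\big)\qquad(0<t\le1). \tag{9}$$
So one computation from $(\bar\theta,c\bar\theta^2)$ controls every start $(\theta,c\theta^2)$ with $\theta\le\bar\theta$.

For $Y$, take $\theta=(a^2-b^2)/(1-a^2)$. Then
$$0.0039\le\theta\le\frac{a^2-\ell(a)^2}{1-a^2}\le0.0219, \tag{10}$$
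and the middle upper bound increases with $a$. Cauchy–Schwarz permits $c=1$. From $\bar\theta=0.0219$, two doublings give $(0.04016,0.00264)$ and $(0.06928,0.00937)$. The third gives $\phi\ge0.02352>49\bar\theta^2$. Therefore $\mu$ satisfies
$$d_2\ge0.806\cdot49\,\theta^2-2\cdot10^{-6}\ge39\theta^2 .$$
Feeding this back,
$$d_2(Y)=d_2(2b-d_2)\ge39\theta^2(0.12975-0.01871)\ge4.4(1-a^2)\theta^2 .$$
We may thus take $c=4.4$.

Let $\theta_8$ be the resulting lower bound on the first coordinate after three doublings from $(\bar\theta,4.4\bar\theta^2)$. By (9),
$$\frac{d_1'}{d_1}\ge G(a)\frac{\theta_8}{8\bar\theta},\qquad G(a)=(10a+0.255)(1-a^2)^7 .$$
The function $G$ increases on $[0.132,0.163]$. Table II covers this interval, with $\bar\theta$ taken from (10).

**Table II.** Lower bounds with $c=4.4$.

| Range of $a$ | $\bar\theta$ | One doubling | Two doublings | $\theta_8$ | $G$ |
|---|---|---|---|---|---|
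| .156–.163 | .0219 | (.04073, .00511) | (.07149, .01223) | .11499 | 1.527 |
| .147–.156 | .0198 | (.03704, .00425) | (.06565, .01049) | .10716 | 1.480 |
| .138–.147 | .0173 | (.03260, .00332) | (.05848, .00848) | .09723 | 1.429 |
| .132–.138 | .0150 | (.02846, .00255) | (.05166, .00672) | .08744 | 1.392 |

Every row gives $d_1'>1.001d_1\ge d_1+2\cdot10^{-5}$, a contradiction. ∎

**Lemma 4.** If $\mu$ is admissible and $b\le\ell(a)$, then
$$m_3\le0.062424,\qquad16b-14d_2I<1 .$$

*Proof.* We have $0<I\le1$ and $d_2\ge d_1^2\ge0.0004$. Put $x=b-1/16$. Both claims are immediate if $x\le0$.

Let $x>0$, so that $0.06+3x\le d_1\le0.1175$. Inserting $d_3\ge d_2^2/d_1\ge0.2d_2-0.01d_1$ into (3) gives
$$1\ge I\ge b+15.65d_1-38d_2\ge1+47x-38d_2 .$$
Thus $d_2\ge47x/38$, and $m_3=b-d_2\le1/16-9d_2/47\le0.062424$.

It remains to show $d_2I>8x/7$. If $d_2\le1/38$, then
$$d_2I-\tfrac{47}{38}x\ge\tfrac1{38}(38d_2-47x)(1-38d_2)\ge0 .$$
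Otherwise $s=d_2/d_1>1/5$. Using $a\ge4d_2$ and $d_3\ge d_2^2/d_1$ in (3),
$$d_2I\ge d_1^2\,s(15-41s+35s^2)\ge1.6(0.06+3x)^2\ge1.152x .$$
Here the cubic equals $1.64$ at $s=1/5$, and its local minimum exceeds $1.62$. ∎

The characteristic function $v$ can be negative, as it is for bimodal interactions. The next lemma controls this. Write $w_-=\max(-w,0)$.

**Lemma 5.** (a) If $\mu$ is admissible, then $v\ge-0.8$ on $[0,30]$.

(b) Let $|w|\le1$, with $w\ge-0.8$ on $[0,30]$. Let $0.18\ge M_1\ge M_2\ge\dots>0$, and put
$$\mathcal E(f)=\sum_k\frac{f_k^2}{4kM_k}-4\int w_-^7f^2\,d\omega .$$
Then $\mathcal E(f)\ge0.54\|f\|^2-4\int_{30}^\infty f^2d\omega$. If $M_3\le0.06243$, then also $\mathcal E(f)\ge0.003\|f\|^2$.

*Proof.* (a) Put $t=|\tanh\tilde K|$. Then $t\tanh|K|\le|Y|\le t|K|$, while $E\cos(\xi tK)\ge0$ and $\xi Et\le30\sqrt{0.18}<13$. By Jensen's inequality,
$$v(\xi)\ge-E\min\{2,\,13(|K|-\tanh|K|)\}.$$
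The minimum is at most $2z/0.45$. For $z\le0.45$ this holds because $(\operatorname{artanh}\sqrt z-\sqrt z)/z$ increases, and its numerator is below $0.142$ at $z=0.45$. Hence $v\ge-2a/0.45\ge-0.8$.

(b) Put $c=4(0.8)^7<0.839$. The subtracted integral is at most $c\|f\|^2+(4-c)\int_{30}^\infty f^2d\omega$. Since $1/(4M_1)>1.388$, the first bound follows.

Let $f_{\ge3}$ be $f$ with its first two coordinates removed. Since $(\pi_1+\pi_2)([30,\infty))<10^{-10}$,
$$\int_{30}^\infty f^2d\omega\le\|f_{\ge3}\|^2+3\cdot10^{-5}\|f\|^2 .$$
Together with $1/(4M_3)>4.004$, this gives the second bound. ∎

## 7. The fixed point

**Proposition 6.** There is at most one admissible fixed point with $m\in\mathcal H$. Its linearization has the spectrum stated in part 2 of the theorem, and the unstable eigenvector has nonzero first coordinate.

*Proof.* Let $\mu,\tilde\mu$ be two such fixed points, possibly equal. Put $\bar\mu=(\mu+\tilde\mu)/2$ and $v_s=(1-s)v+s\tilde v$. Let $\Sigma$ multiply the $k$th coordinate by $m_k+\tilde m_k$, and let $F$ be multiplication by $\int_0^18v_s^7\,ds$ in $L^2(\omega)$. Then
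$$m-\tilde m=F\Sigma(m-\tilde m). \tag{11}$$
The operator $S=\Sigma^{1/2}F\Sigma^{1/2}$ is compact and self-adjoint. It has the same nonzero spectrum as $F\Sigma$, with multiplicities. By Lemma 3, Lemma 4 applies to $\bar\mu$.

*One eigenvalue exceeds $1$.* Put $y_s=(1-s)a^2+s\tilde a^2$. By (2), $\int v_s\,d\pi_1\ge1-4y_s>0.87$. On $[-1,1]$, the function $x^7$ lies above its tangent at any point of $[0.87,1]$. Hence
$$(e_1,Se_1)\ge(a+\tilde a)\int_0^18(1-4y_s)^7ds .$$
The right side is the mean of $16t(1-4t^2)^7$ between $a$ and $\tilde a$. This function is log-concave and exceeds $1.08$ at both ends of $[0.132,0.18]$.

*The others are below $1$.* Since $8|x|^7\le1+7x^8$, convexity gives $|F|\le1+7\hat{\bar\mu}\le8$. Use the moments of $\bar\mu$, and let $\Pi_2$ project onto $e_2$. On $e_1^\perp$ we have $\Sigma\le2m_3+2d_2\Pi_2$. For a unit vector $f\perp e_1$, it follows that
$$(f,Sf)\le16m_3+2d_2(8-7I)=16b-14d_2I<1 .$$
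By the min–max principle, exactly one eigenvalue is at least $1$. Its eigenvector is not orthogonal to $e_1$.

*All exceed $-1$.* Apply Lemma 5 with $M_k=m_k(\bar\mu)$ and $w=\min(v,\tilde v)$. For $f\ne0$,
$$\|f\|^2+(f,Sf)\ge2\mathcal E(\Sigma^{1/2}f)>0 .$$

In particular $1$ is not an eigenvalue. So (11) gives $m=\tilde m$, and hence $\mu=\tilde\mu$. In that case $F\Sigma$ is the linearization. ∎

## 8. The critical flow

We now prove parts 1 and 2. By Lemma 2, a trajectory in neither of the first two alternatives has $0.132\le a_N\le0.18$ for all $N$. Initially $d_1>0$, so $\mu_N$ is eventually admissible. Also
$$P(|K_{N+1}|>8x)\le8P(|K_N|>x)^2 .$$
Thus eventually $E|K_N|<\infty$, and $\|m\|^2\le\sum_km_k/k\le2E|K_N|$ is finite.

Put $\Omega(u)=\int_0^u[1-(1-s)^8]\,ds$ and
$$\Phi(\mu)=\frac23\sum_k\frac{m_k^3}k-\int\Omega(1-v)\,d\omega .$$
We have $\Omega(u)\le4u^2$, and admissibility gives $b\le0.16$. Therefore
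$$\Phi(\mu)\ge\sum_k\frac{m_k^3}k\Big(\frac23-4m_k\Big)\ge-1+0.02\sum_{k\ge2}\frac{m_k^3}k. \tag{12}$$

Consider one late step, and let $\Delta_k=m_k'^2-m_k^2$. In $L^2(\omega)$ this is $\Delta=v-v'$. The function $\Omega'(1-v)=1-v^8$ corresponds to $m'$. Taylor's formula therefore gives
$$\Phi(\mu)-\Phi(R\mu)=\sum_k\frac{(m_k-m_k')^2(2m_k+m_k')}{3k}+\int\Delta^2\int_0^18(1-s)(v-s\Delta)^7ds\,d\omega .$$
This is at least $\mathcal E(\Delta)$, with $M_k=\max(m_k,m_k')$ and $w=\min(v,v')$. There are two cases.

- If $\|\Delta\|\ge10^{-9}$, use $|\Delta(\xi)|\le2$ and $\omega([30,\infty))<10^{-21}$. The first bound of Lemma 5(b) gives $\mathcal E(\Delta)\ge0.5\|\Delta\|^2$.
- If $\|\Delta\|<10^{-9}$, then $|m_k'-m_k|<10^{-6}$ for $k\le3$, because $m_k,m_k'\ge0.132^k$. Lemmas 3 and 4 give $M_3\le0.06243$, so the second bound applies.

In both cases $\Phi(\mu)-\Phi(R\mu)\ge0.003\|\Delta\|^2$.

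By (12), $\Delta\to0$ and $\sum_km_k^3/k$ stays bounded. Since $m_k$ decreases in $k$, this gives $m_k^3\le C/\log k$ uniformly in large $N$. The trajectory is therefore tight, and each limit point is an admissible fixed point.

At a limit point $(m_k^2)\in\mathcal H$, and $|1-v^8|\le8|1-v|$ gives $m\in\mathcal H$. By Proposition 6, all limit points of all such trajectories equal one law $\mu_*$.

Finally, the sets of $\beta$ for which some $a_N<0.132$, or some $a_N>0.18$, are open and disjoint. If $P(J\ne0)>0.18$, both are nonempty, so some $\beta$ belongs to neither. This proves part 1 and the existence of $\mu_*$. Applying part 1 to constant trajectories completes part 2. ∎

## 9. The thermodynamic derivative

We first recall a property from [10]: $R$ preserves symmetric unimodality, and on unimodal laws it is monotone for the stochastic order of $|K|$. For the parallel step this is classical [12]. For the series step, monotonicity is clear and it suffices to consider uniform laws on $[-x_1,x_1]$ and $[-x_2,x_2]$. With $t_i=\tanh x_i$ and $t=\tanh y<t_1t_2$, the density of $Y$ at $y>0$ is proportional to
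$$\log\frac{(t_1^2-t^2)(t_2^2-t^2)}{t^2(1-t_1^2)(1-t_2^2)},$$
which decreases in $y$.

*Proof of part 4.* Since $\int\xi^2d\omega<\infty$ and $E|J|<\infty$, the map $\beta\mapsto m(\mu_0)$ is differentiable in $\mathcal H$. The factorization used in (11) shows inductively that $f_N=\partial_\beta m(\mu_N)$ exists and satisfies
$$f_{N+1}=F_N\Sigma_Nf_N,\qquad F_N=8v_N^7,\qquad\Sigma_N=2\operatorname{diag}m_k(\mu_N).$$
At criticality $F_N$ converges strongly, and $\Sigma_N$ converges in norm to a compact operator. So $F_N\Sigma_N$ converges in norm to the linearization at $\mu_*$.

Let $x_N$ be the unstable coordinate of $f_N$. Let $y_N$ be the size of its stable part, in an equivalent norm in which that part contracts by a factor $\rho<1$. Then
$$x_{N+1}=\lambda x_N+o(|x_N|+y_N),\qquad y_{N+1}\le\rho y_N+o(|x_N|+y_N).$$
If $|x_N|\le y_N$ for all large $N$, then $f_N\to0$. Otherwise $|x_N|>y_N$ persists from some $N$ on, $y_N/x_N\to0$, and $x_{N+1}/x_N\to\lambda$. The unstable eigenvector has nonzero first coordinate, so the stated alternative follows.

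For unimodal $J$, monotonicity and (8) show that $|K_N(t\beta)|$ stochastically dominates $t|K_N(\beta)|$ for $t\ge1$. Hence
$$\beta\,\partial_\beta a_N\ge2E[K_N\tanh K_N\operatorname{sech}^2K_N].$$
At criticality the right side has a positive limit. ∎

## 10. The spin overlap

We prove part 3 in four steps.

**Step 1: $\mu_*$ has a positive density.** It is unimodal, being the limit of a critical Gaussian trajectory. Hence $p=P(K\ne0)$ solves $p=1-(1-p^2)^8$. The right side has a single inflection point, so there is only one solution in $(0,1)$, and it is below $0.15$. Since $p\ge a+d_1>0.15$, we get $p=1$.

If the support had a finite endpoint $x>0$, then $x=4\log\cosh2x$. This is impossible, since $\tanh^2x\ge a$ forces $x>0.36$. Thus $K$, $Y$ and sums of copies of $Y$ have positive densities on $\mathbb R$.

**Step 2: the mean.** Given the pole spins $s\in\{\pm1\}^2$, an interior spin has mean $u_i\cdot s$ for some $u_i\in\mathbb R^2$; compare the single-site recursion of [13]. Put
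$$Q_N=\sum_{i\text{ interior}}\sigma_i\sigma_i',\qquad M_N=\sum_{i\text{ interior}}u_iu_i^{\mathsf T},\qquad t_N=E\operatorname{tr}M_N .$$
Given the pole spins $s,s'$ of both replicas, $Q_N$ has mean $s^{\mathsf T}M_Ns'$.

A pole has $8^N$ neighbours. Its correlation with each is $\tanh(\beta J+X)$, with $X$ independent of $J$. By symmetry this has mean square at least $\frac12E\tanh^2\beta J$. Therefore $t_N\ge c\,8^N$ for $N\ge1$.

Let $\mathcal X$ be the weakly compact set of measures on $[-\infty,\infty]$ with values in the positive semidefinite $2\times2$ matrices and total trace $1$. Put $\gamma_N=t_N^{-1}E[M_N;K_N\in\cdot\,]\in\mathcal X$.

For a branch with couplings $x,\tilde K$, set
$$\alpha_\pm=\tfrac12[\tanh(x+\tilde K)\pm\tanh(x-\tilde K)],\qquad C_1=\begin{pmatrix}1&0\\\alpha_+&\alpha_-\end{pmatrix},\qquad C_2=\begin{pmatrix}\alpha_-&\alpha_+\\0&1\end{pmatrix}.$$
Let $Z$ be the total coupling of the other seven branches. Averaging over the midpoint spins gives
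$$t_{N+1}\gamma_{N+1}=t_N\mathcal T_N\gamma_N+O(1), \tag{13}$$
$$(\mathcal T_N\gamma)(dy)=8\sum_{i=1}^2\int E\big[C_i^{\mathsf T}\gamma(dx)C_i;\ x\star\tilde K+Z\in dy\big].$$
Define $\mathcal T$ in the same way from $\mu_*$. If $\gamma_N\to\gamma$ along a subsequence, then $\mathcal T_N\gamma_N\to\mathcal T\gamma$.

By Step 1, the kernel of $\mathcal T$ is a continuous function of $x\in[-\infty,\infty]$ with values in $L^1$. Hence $\mathcal T$ is continuous from $\mathcal X$ to matrix-valued $L^1$, and compact on $L^1$.

Take a subsequence along which $t_N$ attains its running maximum. Iterating (13) shows that, for each $j$, some limit point $\gamma$ of $(\gamma_N)$ has $\mathcal T^jγ$ of total trace at least $1$. So the spectral radius $\Lambda$ of $\mathcal T$ is positive.

If $f\in L^1$ is positive semidefinite and nonzero, then $\mathcal Tf$ is positive definite almost everywhere. Indeed, $Z$ has a positive density, and $\tilde K\mapsto-\tilde K$ reverses only $\alpha_-$. A null vector $w\ne0$ of $\mathcal Tf$ would therefore put
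$$(w_1,0),\quad(0,w_2),\quad(w_1,\alpha_+w_1),\quad(\alpha_+w_2,w_2)$$
in the kernel of $f(x)$ for almost every $x$. These vectors span $\mathbb R^2$ when $x\ne0$.

The Krein–Rutman theorem states that a compact operator preserving a closed generating cone, with positive spectral radius, has positive right and left eigenvectors for that radius. Call them $\gamma_*\in\mathcal X$ and $\psi$. By the preceding paragraph, $\psi$ is positive definite almost everywhere.

Consider the norm $\int\operatorname{tr}|\psi^{1/2}f\psi^{1/2}|$. The operator $\mathcal T/\Lambda$ does not increase it. It decreases it strictly unless $f$ has one sign, because the images of the positive and negative parts have a common nonzero positive minorant.

On the finite-dimensional real spectral subspace for eigenvalues of modulus $\Lambda$, this contraction preserves volume, so it is an isometry. Every element of that subspace thus has one sign, and the subspace is one-dimensional. Consequently
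$$\Lambda^{-j}\mathcal T^j\gamma\to\varrho(\gamma)\gamma_*\quad\text{uniformly on }\mathcal X, \tag{14}$$
where $\varrho$ is continuous, $\varrho(\gamma_*)=1$, and $\varrho(\gamma)>0$ whenever $\mathcal T\gamma\ne0$.

Some limit point of $(\gamma_N)$ has $\mathcal T\gamma\neq0$, so (13) and (14) make $\gamma_*$ a limit point too. For large $j$, the normalized map $\mathcal T^j$ sends the neighbourhood $\{\varrho\ge1/2\}$ into any prescribed neighbourhood of $\gamma_*$. By (13) and compactness, the same holds for $\gamma_N\mapsto\gamma_{N+j}$ when $N$ is large. Hence
$$\gamma_N\to\gamma_*,\qquad t_{N+1}/t_N\to\Lambda\ge8. \tag{15}$$

**Step 3: moments.** Fix $p\ge2$. Let $X_N$ be the largest conditional thermal $L^p$ norm of $Q_N$ over the pole spins. Averaging over $s=s'$ shows $\operatorname{tr}M_N\le X_N$.

View $G_N$ as a skeleton $G_k$ whose $16^k$ edges $e$ carry independent copies of $G_{N-k}$. Given the skeleton spins, the block overlaps are independent, with means $s_e^{\mathsf T}M_es_e'$ bounded by $2\operatorname{tr}M_e$. Apply the Marcinkiewicz–Zygmund inequality first to the thermal average and then to the disorder:
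$$\|X_N\|_p\le2\cdot16^kt_{N-k}+C_p4^k\|X_{N-k}\|_p+|V_k| .$$
Choose $k$ with $C_p(4/\Lambda)^k<1/2$. By (15), $\sup_N\|X_N\|_p/t_N<\infty$.

**Step 4: the limit.** The same conditional independence gives
$$\limsup_N\ t_N^{-2}E\Big\langle\Big(Q_N-\sum_es_e^{\mathsf T}M_es_e'\Big)^2\Big\rangle\le C(4/\Lambda)^{2k}.$$
Any subsequence has a further subsequence along which $(K_{N-k},M_{N-k}/t_{N-k})$ converges in law to some $(K,M)$. By (15) and Step 3, $K$ has law $\mu_*$ and
$$E[M\mid K]=\bar M(K),\qquad\bar M=d\gamma_*/d\mu_* .$$
The skeleton spins depend only on the couplings $K_e$. Replacing each limiting $M_e$ by $\bar M(K_e)$ thus changes the normalized sum by conditionally independent centred terms. Their total variance is again at most $C(4/\Lambda)^{2k}$.

Let $\mathcal P_k$ be the random Gibbs law of
$$\Lambda^{-k}\sum_es_e^{\mathsf T}\bar M(K_e)s_e'$$
on $G_k$ with independent couplings of law $\mu_*$. It does not depend on $J$. In the quadratic Wasserstein distance between laws of random measures, the Gibbs law of $Q_N/t_N$ is asymptotically within $C(4/\Lambda)^k$ of $\mathcal P_k$. Both sequences are therefore Cauchy and have the same limit. Step 3 gives convergence of the moments.

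The limit has a positive second moment. Indeed, the limiting $K$ is finite, so every pole configuration has positive weight, and $E\operatorname{tr}M=1$.

Finally, $|V_N|q=Q_N+O(1)$ and $|V_{N+1}|/|V_N|\to16$. Normalizing the limit defines $\mathcal P$, and (15) gives $\chi_{N+1}/\chi_N\to\Lambda^2/16$. ∎

## 11. Comparisons between models

The hypercubic estimates of [1] are:

- bimodal: $g=0.526(5)$ and $\nu=1.13(1)$;
- Gaussian: $g=0.484(3)$ and $\nu=1.030(5)$;
- Laplacian: $g=0.4747(6)$ and $\nu=1.020(5)$.

On the diamond lattice these three models all have a critical point, as does the diluted bimodal model of [3], which retains 35% of its bonds. By part 3 of the theorem, their critical values of $g$, $W_q$, $h$ and $\eta$ coincide exactly.

By part 4, the Gaussian and Laplacian models have the same $\nu$. For the two bimodal models we have not excluded the degenerate case $\partial_\beta a_N\to0$. Growth of this derivative with any different exponent is excluded.

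## 12. Conclusions

The symmetric ISG on the four-dimensional diamond lattice has a single finite-temperature critical fixed point, with one relevant direction. The interaction distribution determines the critical temperature and the amplitudes. It has no effect on the normalized critical overlap law or on $\eta$, and it cannot produce a second growth exponent for the thermodynamic derivative.

If the differences reported on the hypercubic lattice persist at infinite size, they must come from a mechanism absent from the Migdal–Kadanoff recursion.

## References

1. P. H. Lundow and I. A. Campbell, *The Ising Spin Glass in dimension four; non-universality*, arXiv:1402.1991.
2. P. H. Lundow and I. A. Campbell, arXiv:1411.2155 and arXiv:1507.01965.
3. T. Jörg and H. G. Katzgraber, arXiv:0803.3339.
4. D. Daboul, I. Chang and A. Aharony, arXiv:cond-mat/0408167.
5. H. Du and B. Huang, arXiv:2608.08752; Y. R. Pei, arXiv:2609.14273.
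6. B. W. Southern and A. P. Young, J. Phys. C **10**, 2179 (1977).
7. E. Nogueira Jr., S. Coutinho, F. D. Nobre and E. M. F. Curado, arXiv:cond-mat/9809264 and arXiv:cond-mat/9906121.
8. P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).
9. S. O. Kamphorst (1986), as summarized in [10], Section 1.1.
10. Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal–Kadanoff lattice*, arXiv:2609.38220.
11. S. Kumar, A. J. Young, N. Macris and H. D. Pfister, IEEE Trans. Inf. Theory **60**, 7389 (2014).
12. Z. W. Birnbaum, Ann. Math. Statist. **19**, 76 (1948); A. Wintner, *Asymptotic Distributions and Infinite Convolutions* (1938).
13. W. A. M. Morgado, S. Coutinho and E. M. F. Curado, J. Stat. Phys. **61**, 913 (1990).
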